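\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\pY}{\mathsf p_Y}
\newcommand{\vY}{\mathsf v_{Y,\e}}
\newcommand{\ds}{\delta_Y}
\newcommand{\ba}{\backslash}
\newcommand{\lp}{\preccurlyeq}
\newcommand{\gp}{\succcurlyeq}
\newcommand{\N}{\mathrm N}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\hull}{hull}
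\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Optimal isolation of geodesic planes]{Optimal exponents for the isolation of geodesic planes in a hyperbolic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponent in the isolation theorem of Margulis and Mohammadi--Oh for properly immersed geodesic planes. In a compact manifold with infinitely many such planes, the admissible exponents are exactly those below $2$; the known range was below $1$, and the predicted value was $3$. We also settle the noncompact finite volume case. For a general geometrically finite manifold, we prove the distance estimate at the critical exponent of the plane and the measure estimate at its modified critical exponent. Convex cocompact examples show that neither exponent can be raised.
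\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\PSL_2(\mathbb C)$ and $H=\PSL_2(\R)$. Let $\Gamma<G$ be a torsion-free geometrically finite group, $M=\Gamma\ba\bH^3$, and $X=\Gamma\ba G$ the frame bundle of $M$. Closed $H$-orbits $Y\subset X$ correspond to properly immersed oriented geodesic planes $S_Y$ in $M$. Given two such orbits $Y\neq Z$, Mohammadi and Oh \cite[Thm.~1.5]{MO} bounded from below the distance between $Y$ and $Z$, and from above the proportion of $Y$ in the $\e$-neighborhood $B(Z,\e)$. Both bounds involve an exponent $s$. The purpose of this paper is to find how large $s$ can be.

We write $X_\e$ for the set of frames whose geodesic has both endpoints in the limit set of $\Gamma$, and whose base point has injectivity radius at least $\e$. We write $m_Y$ for the Bowen--Margulis--Sullivan probability measure on $Y$; it is $H$-invariant when $\Vol Y<\infty$. Implied constants depend only on $\Gamma$ and on the displayed subscripts, and $\star$ stands for a positive exponent depending only on $\Gamma$.

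\medskip
\noindent{\bf The case when $M$ has finite volume.}
Here the theorem of \cite{MO}, which is due to Margulis when $M$ is compact, says that for $1/3\le s<1$ and all small $\e>0$,
\begin{align}
d(Y\cap X_\e,Z)&\gg_s\Bigl(\frac{\e^3}{\Vol Y\,\Vol Z}\Bigr)^{1/s},\label{dist}\\
m_Y(B(Z,\e))&\ll_s\e^s\Vol Z.\label{meas}
\end{align}
Isolation estimates with unspecified exponents are known in more general homogeneous spaces (\cite[\S10.3]{EMV}, \cite[Thm.~4]{SS}). In the introduction of \cite{MO} it is suggested on heuristic grounds that $s=3$ should be admissible. This is not the case.

\begin{thm}\label{lattice}
Let $\Gamma$ be a lattice. Let $Y\ne Z$ range over the closed $H$-orbits in $X$, and let $0<\e\ll1$.
\begin{enumerate}
\item The estimate \eqref{dist} holds for every $0<s<2$, in the stronger form
\[
d(Y\cap X_\e,Z)\gg_s\e\,(\Vol Y\,\Vol Z)^{-1/s}.
\]
\item The estimate \eqref{meas} holds for $s=1$. If $X$ is compact, it holds for every $s<2$, and moreover for every $\eta>0$,
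\begin{equation}\label{refined}
m_Y(B(Z,\e))\ll_\eta\e^{3-\eta}\Vol Z+\e^{1-\eta}\Bigl(\frac{\Vol Z}{\Vol Y}\Bigr)^{1/2}.
\end{equation}
\item If $X$ has infinitely many closed $H$-orbits, these ranges are exact: \eqref{dist} and \eqref{meas} fail for $s\ge2$, and \eqref{meas} fails for every $s>1$ when $X$ is not compact.
\end{enumerate}
\end{thm}

By \eqref{refined}, the heuristic exponent $3$ is essentially valid in the compact case at the scales $\e\ge(\Vol Y\Vol Z)^{-1/4}$.

Let $\mathcal N(T)$ be the number of properly immersed geodesic planes of area at most $T$. It is shown in \cite[Cor.~1.12]{MO} that $\mathcal N(T)\ll_\eta T^{5+\eta}$, and the exponent $s=3$ would have given $\mathcal N(T)\ll T$. That consequence is true nonetheless.

\begin{thm}\label{count}
If $M$ has finite volume and contains infinitely many properly immersed geodesic planes, then $\mathcal N(T)\asymp T$ for large $T$.
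\end{thm}

For certain Bianchi groups, an asymptotic formula for $\mathcal N(T)$ is known by the work of Jung \cite{J} and Lee \cite{L}.

\medskip
\noindent{\bf General geometrically finite case.}
Now let $Y$ and $Z$ be non-elementary closed orbits. We use the following invariants from \cite{MO}.
\begin{itemize}
\item $\delta(Y)$ is the critical exponent of $S_Y$. The modified exponent $\ds$ is $\delta(Y)$ if $S_Y$ has no cusp, and $2\delta(Y)-1$ otherwise.
\item $\tau_Z$ is the tight area of $S_Z$, that is, the area of the part of $S_Z$ lying in the union of the balls $B(p,\inj p)$, with $p$ in the convex core of $M$.
\item $\vY=\min_{y\in Y\cap X_\e}m_Y(B_Y(y,\e))$, where $B_Y$ denotes a ball in $Y$.
\item $\pY\ge1$ is the shadow constant in its horocyclic form, recalled in \eqref{shadow}. This is the form used in the proofs of \cite{MO}; by \cite[Thm.~4.8]{MO} it is finite and comparable to their constant $\mathsf s_Y$.
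\end{itemize}

\begin{thm}\label{main}
Let $Y\ne Z$ be non-elementary closed $H$-orbits in $X$. For all $0<\e\ll1$,
\begin{enumerate}
\item $\displaystyle d(Y\cap X_\e,Z)^{\delta(Y)}\gg\pY^{-\star}\,\frac{\vY}{\tau_Z}$;
\item $m_Y(B(Z,\e))\ll\pY^\star\,\e^{\ds}\,\tau_Z$.
\end{enumerate}
\end{thm}

In \cite[Thm.~1.5]{MO}, both exponents are replaced by some $s<\ds$, and $\pY$ is replaced by $(\mathsf s_Y/(\ds-s))^{1/(\ds-s)}$. Theorem \ref{main} thus reaches the endpoint $s=\ds$. When $S_Y$ has cusps and infinite area, part (1) goes past it, from $2\delta(Y)-1$ to $\delta(Y)$.

In view of Theorem \ref{lattice}, one might hope to double these exponents. In infinite volume no gain is possible in general, even with constants depending arbitrarily on $Y$.

\begin{thm}\label{sharp}
For a dense set of $\delta\in(0,1)$, there are a convex cocompact group $\Gamma$ and a non-elementary closed orbit $Y$ with $\delta(Y)=\ds=\delta$ which have the following property. For every $s>\delta$, there are non-elementary closed orbits $Z_j\ne Y$ and numbers $\e_j\to0$ such that
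\[
\supp m_Y\subset B(Z_j,\e_j)\quad\text{and}\quad\e_j^s\,\tau_{Z_j}\to0.
\]
\end{thm}

\begin{rmk}
Our constants in Theorem \ref{lattice} depend on $\Gamma$, whereas those of Margulis depend only on the injectivity radius. We do not know whether such uniformity persists for $s$ near $2$. We also do not know whether the factor $\pY^\star$ in Theorem \ref{main} is needed, or whether the exponent in Theorem \ref{main}(1) is optimal within the class of infinite area planes with cusps.
\end{rmk}

\noindent{\bf Discussion on proofs.}
The argument of \cite{MO} bounds the integral of a Margulis function which dominates $d(\cdot,Z)^{-s}$. At the endpoint such an integral can diverge, so we estimate the sublevel sets of the distance directly. For each sheet of $Z$, we transport the mass of $Y$ lying $\e$-close to that sheet along the geodesic flow for time about $\log(1/\e)$, and then spread it along stable horocycles. The mass arrives, with small density, in a thick region where the number of sheets is controlled by $\tau_Z$. The inputs are a sublevel estimate from \cite[\S5]{MO} and a non-divergence argument in the style of \cite{KLW}. Theorem \ref{sharp} is proved by applying the transversality method (cf.\ \cite{PS}) to a family of reflection groups.

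A lattice with infinitely many closed orbits is arithmetic (\cite{MM}, \cite{BFMS}), and its closed orbits are then given by integral vectors. The distance bound comes from integrality, as for torus orbits in \cite{ELMV1}, together with a volume formula. For the measure bound we count pairs of vectors with a given Gram matrix by Siegel's mass formula, in the spirit of Linnik's basic lemma (see \cite{ELMV2}). Orbits of very large volume are handled by the effective equidistribution theorem of \cite{LMW}.

\medskip
\noindent{\bf Organization.}
After the preliminaries of \S\ref{s:not} and \S\ref{s:shadow}, we prove the transport estimate in \S\ref{s:transport}. Theorem \ref{main} is proved in \S\ref{s:main} and Theorem \ref{sharp} in \S\ref{s:sharp}. In \S\ref{s:vol} we compute volumes and prove Theorem \ref{count}. We count pairs of sheets in \S\ref{s:pairs} and prove Theorem \ref{lattice} in \S\ref{s:lattice}.

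\section{Notation and preliminaries}\label{s:not}

We use the hyperboloid model $\bH^3\subset\R^{3,1}$, with bilinear form $\ip{\cdot,\cdot}$, and identify $G$ with the space of oriented frames $y=(p,e_1,e_2,v)$. Here $p=\pi(y)$ is the base point. The orbit $yH$ consists of the frames with last vector $v$, and lies over the plane $P_v=v^\perp\cap\bH^3$. Its image in $X$ is closed if and only if $\Gamma v$ is closed and discrete. We write $a_t$, $u_r$ and $u_r^-$ for the geodesic, expanding horocyclic and contracting horocyclic subgroups of $H$, normalized so that
\begin{equation}\label{horo}
2\sinh\tfrac12d(\pi(y),\pi(yu_r))=2\sinh\tfrac12d(\pi(y),\pi(yu^-_r))=|r|.
\end{equation}
Functions on $\bH^3$ are also regarded as functions of frames.

\subsection*{Norms}
Each $p\in\bH^3$ defines a Euclidean norm $|x|_p^2=\ip{x,x}+2\ip{x,p}^2$ on $\R^{3,1}$. Put $x_\pm=x_\pm(y)=\ip{x,p\pm e_1}/\sqrt2$. A computation gives
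\begin{gather}
|x|^2_{ya_t}=e^{2t}x_+^2+\ip{x,e_2}^2+\ip{x,v}^2+e^{-2t}x_-^2,\label{flow}\\
x_+(yu_r)=x_++\sqrt2\ip{x,e_2}\,r+x_-r^2,\qquad x_-(yu_r)=x_-.\label{poly}
\end{gather}
Thus $|x|_q\le e^{d(p,q)}|x|_p$, and $p\mapsto|x|_p^2$ is convex along geodesics. If $x$ is null, then $|x|_y=|x_+|+|x_-|$. If $x$ is null or $x\in v^\perp$, the largest coefficient of the polynomial $x_+(yu_r)$ has size $\asymp|x|_y$.

Let $w$ be a unit spacelike vector. By homogeneity, the distance from $y$ to the $H$-orbit with last vector $w$ is comparable to $|w-v|_p$, whenever either quantity is small.

\begin{lem}\label{tripod}
Let $x\ne0$. If $d(p,q_i)\le R$ and $|x|_{q_i}\le Ke^{-R}|x|_p$ for $i=1,2$, then $e^{d(q_1,q_2)/2}\ll K$.
\end{lem}

\begin{proof}
Since triangles are thin, some $q\in[q_1,q_2]$ satisfies $d(p,q)\le R-\frac12d(q_1,q_2)+O(1)$. By convexity, $|x|_p\le e^{d(p,q)}|x|_q\ll Ke^{-d(q_1,q_2)/2}|x|_p$.
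\end{proof}

\subsection*{Height}
Choose a $\Gamma$-invariant set $\mathcal C$ of null vectors, one for each parabolic fixed point, so that the horoballs $\{p:|c|_p<1\}$, $c\in\mathcal C$, are at mutual distance greater than $1$. Set
\[
\omega(p)=\max\bigl(\{1\}\cup\{|c|_p^{-1}:c\in\mathcal C\}\bigr).
\]
Then $\log\omega$ is $1$-Lipschitz. Let $\Lambda$ be the limit set of $\Gamma$, and fix $o\in\bH^3$. By the thick-thin decomposition, $\inj p\asymp\omega(p)^{-1}$ for $p\in\hull\Lambda$, and such a point $p$ has a $\Gamma$-translate within distance $\log\omega(p)+O(1)$ of $o$ (cf.\ \cite[\S6]{MO}). We always take $\e$ so small that $\inj p\ge\e$ whenever $p\in\hull\Lambda$ and $\omega(p)=1$.

For a non-elementary closed orbit $Z$, we have $1\ll\tau_Z<\infty$ by \cite[Thm.~3.3]{MO}. Let $\mathcal W_Z$ be the $\Gamma$-orbit of unit vectors corresponding to $Z$.

\begin{lem}\label{sheets}
For $p\in\hull\Lambda$, we have $\#\{w\in\mathcal W_Z:d(p,P_w)\le\frac12\inj p\}\ll\omega(p)^2\tau_Z$.
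\end{lem}

\begin{proof}
Each of these planes cuts the open ball $B(p,\inj p)$ in a disc of area $\gg(\inj p)^2$. The ball embeds in $M$, so the discs are disjoint in $S_Z$, and they all count towards $\tau_Z$.
\end{proof}

\section{Shadow constant and non-divergence}\label{s:shadow}

Until the end of \S\ref{s:main}, we fix a non-elementary closed orbit $Y$ and $v\in\mathcal W_Y$. Let $\tilde Y$ be the set of frames with last vector $v$, and $\Delta$ the stabilizer of $v$ in $\Gamma$, so that $Y=\Delta\ba\tilde Y$. Let $\tilde Y_0$ consist of the frames in $\tilde Y$ with both endpoints in the limit set of $\Delta$. Put $\delta=\delta(Y)$.

Let $\{\nu_p\}$ be the Patterson--Sullivan density of $\Delta$. In Hopf coordinates, the Bowen--Margulis--Sullivan measure on $\tilde Y_0$ is
\begin{equation}\label{bms}
dm=d_p(\xi,\xi')^{-2\delta}\,d\nu_p(\xi)\,d\nu_p(\xi')\,dt,
\end{equation}
where $d_p\le1$ is the Gromov metric. We also write $m$ for the induced measure on $\Sigma\ba\tilde Y_0$, for any $\Sigma<\Delta$. We normalize $\nu$ so that $m=m_Y$ when $\Sigma=\Delta$. Put $\phi(p)=|\nu_p|$; then $\log\phi$ is $1$-Lipschitz. It follows from \eqref{bms} that
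\begin{equation}\label{ballup}
m(\pi^{-1}B(p,\e))\ll\e\,\phi(p)^2\qquad(p\in P_v,\ 0<\e\le1).
\end{equation}

For $y\in\tilde Y_0$, parametrize $\partial P_v$ by the forward endpoint of $yu_r$, and put $d\mu_y(r)=(1+r^2)^\delta d\nu_{\pi(y)}(r)$. Define $\mu_y^-$ in the same way from the backward endpoint of $yu_r^-$. The two parameters of a boundary point are reciprocal, up to sign. The measures $\mu_y$ and $\mu_y^-$ are the conditional measures of $m$ along the two horocyclic foliations, and
\[
\mu_{ya_t}[-r,r]=e^{\delta t}\mu_y[-e^{-t}r,e^{-t}r],\qquad\mu^-_{ya_t}[-r,r]=e^{-\delta t}\mu^-_y[-e^{t}r,e^{t}r].
\]
By this scaling, the constant $\pY$ of \cite[(4.6)]{MO} is the least number such that
\begin{equation}\label{shadow}
\mu_y[-r\rho,r\rho]\le(\pY r)^{\ds}\mu_y[-\rho,\rho]\qquad(y\in\tilde Y_0,\ \rho>0,\ 0<r\le2).
\end{equation}
Reversing time shows that $\mu^-_y$ also satisfies \eqref{shadow}. If $\Vol Y<\infty$, then $\pY=1$.

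We write $A\lp B$ for $A\ll\pY^\star B$.

\begin{lem}\label{basic}
We have $2^{1/\ds}\le(2\pY)^2$. For $y\in\tilde Y_0$, we have
\[
\phi(y)\lp\mu_y[-1,1],\qquad\phi(y)\lp\mu^-_y[-1,1],\qquad\phi(y)^2\lp m(\pi^{-1}B(\pi(y),2)).
\]
\end{lem}

\begin{proof}
Take $r_1\ne r_2$ in $\supp\mu_y$ and put $\rho=|r_1-r_2|/3$. The two intervals $[r_i-\rho,r_i+\rho]$ are disjoint, and the fourfold dilate of the lighter one contains both. Applying \eqref{shadow} twice with $r=2$ gives $2\le(2\pY)^{2\ds}$.

Hence $T:=2^{1/\ds}\pY\lp1$. By \eqref{shadow}, $\mu_y^-[-1,1]\le\frac12\mu_y^-[-T,T]$, and so
\[
\mu_y^-[-1,1]\le\mu_y^-\{1<|r|\le T\}\le2T^2\mu_y[-1,1].
\]
Since $\phi(y)\le\mu_y[-1,1]+\mu_y^-[-1,1]$, this proves the first inequality; the second is symmetric.

Finally, a geodesic whose forward and backward endpoints have respective parameters in $[-\frac12,\frac12]$ spends time at least $1$ in $B(\pi(y),2)$. Each of these two arcs has $\nu_{\pi(y)}$-measure $\gp\phi(y)$, by \eqref{shadow} with $r=2$. Now use \eqref{bms}.
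\end{proof}

We fix $\kappa=(2\pY)^{-N}$, where $N=N(\Gamma)$ is large. Thus $\kappa^{-1}\lp1$.

\begin{lem}[Non-divergence]\label{nondiv}
Let $y\in\tilde Y_0$. Each of the following sets has $\mu_y$-measure at most $\frac14\mu_y[-1,1]$:
\begin{enumerate}
\item $\{|r|\le1:|x_+(yu_r)|<\kappa|x|_y\}$, where $x\ne0$ is null or lies in $v^\perp$;
\item $\{|r|\le1:\omega(yu_ra_R)>1/\kappa\}$, where $e^R\ge\omega(y)/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each set has measure at most $2(C\pY\sqrt\kappa)^{\ds}\mu_y[-2,2]$, with $C$ absolute. This suffices for large $N$, because $\mu_y[-2,2]\le(2\pY)^{\ds}\mu_y[-1,1]$ and $8^{1/\ds}\le(2\pY)^6$.

By \eqref{poly}, the first set consists of at most two intervals of length $\ll\sqrt\kappa$. Apply \eqref{shadow} at a point of $\supp\mu_y$ in each of them, as in \cite[Lem.~5.3]{MO}.

For $c\in\mathcal C$, the function $g_c(r)=|c|_{yu_ra_R}$ is a positive polynomial of degree at most $2$. Its maximum on $[-1,1]$ is $\gg e^R|c|_y\ge1/\kappa$, and hence exceeds $1$. The intervals $I_c=\{g_c<1\}$ are disjoint, and the second set is covered by the intervals $J_c=\{g_c<\kappa\}$.

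Suppose that $J_c$ contains a point $r_0\in[-1,1]\cap\supp\mu_y$. Then $g_c(r)=\ell^{-2}(r-r_c)^2+\beta$ with $0<\beta<\kappa$. Since $I_c$ does not contain $[-1,1]$, we have $\ell\le3$. So the interval of radius $\ell/3$ about $r_0$ lies in $I_c\cap[-2,2]$, while $J_c$ lies within $2\sqrt\kappa\,\ell$ of $r_0$. By \eqref{shadow},
\[
\mu_y(J_c)\le(6\pY\sqrt\kappa)^{\ds}\mu_y(I_c\cap[-2,2]).
\]
Summing over these $c$ finishes the proof.
\end{proof}

Put $\phi_0=\min\{\phi(y):y\in\tilde Y_0,\ \omega(y)=1\}$. The minimum is over a set which is compact modulo $\Delta$, so $\phi_0>0$. Balls of radius $2$ about points of this set project to $Y$ with bounded multiplicity. Hence $\phi_0\lp1$ by Lemma \ref{basic}.

\begin{lem}\label{phi0}
For $y\in\tilde Y_0$, we have $\phi(y)\gp\phi_0/\omega(y)$.
\end{lem}

\begin{proof}
We may assume that $\omega(y)=|c|_y^{-1}>1$. By Lemma \ref{nondiv}(1), there is $|r|\le1$ with $yu_r\in\tilde Y_0$ and $|c|_{yu_ra_t}\ge e^t\kappa/\omega(y)$ for all $t\ge0$. The frame $yu_r$ lies over no horoball other than that of $c$. Therefore $\omega(yu_ra_t)=1$ for some $0\le t\le\log(\omega(y)/\kappa)$. The claim follows since $\log\phi$ is $1$-Lipschitz.
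\end{proof}

\section{Mass transport}\label{s:transport}

In this section, $x\ne0$ is a vector which is null or lies in $v^\perp$, and $\Sigma$ is its stabilizer in $\Delta$. All sets are Borel subsets of $\Sigma\ba\tilde Y_0$.

\begin{lem}\label{transport}
Suppose that for every $y\in A$,
\[
\mu_y\{|r|\le1:yu_r\in B\}\ge\tfrac12\mu_y[-1,1].
\]
Then $m(A)\le4m(B)$. If in addition $A_z=\{|r|\le1:zu_r\in A\}$ has diameter at most $\ell$ for every $z\in B$, then
\[
m(A)\le2\,m(B)\,\sup_{y\in A}\frac{\mu_y[-\ell,\ell]}{\mu_y[-1,1]}.
\]
The same statements hold for $u_r^-$ and $\mu^-$.
\end{lem}

\begin{proof}
The measure $d\mu_y(r)\,dm(y)$ is invariant under $(y,r)\mapsto(yu_r,-r)$, since on each horocycle it is the product of a measure with itself. Hence
\[
\tfrac12m(A)\le\int_A\frac{\mu_y\{|r|\le1:yu_r\in B\}}{\mu_y[-1,1]}\,dm(y)=\int_B\int_{A_z}\frac{d\mu_z(r)}{\mu_z[r-1,r+1]}\,dm(z).
\]
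Each of $[-1,0]$ and $[0,1]$ contributes at most $1$ to the inner integral, which gives the first claim. For the second, let $\lambda$ be the supremum. If $r\in A_z$, then $\mu_z(A_z)\le\mu_z[r-\ell,r+\ell]\le\lambda\mu_z[r-1,r+1]$. So the inner integral is at most $\lambda$.
\end{proof}

Put
\[
E_x=\{z\in\Sigma\ba\tilde Y_0:\omega(z)\le3/\kappa,\ |x|_z\le\kappa^2\}.
\]

\begin{prop}[Main inequality]\label{growth}
Let $0<\theta<1$.
\begin{enumerate}
\item If $|x|_y\le\theta$ and $\theta\,\omega(y)\le\kappa^4$ for all $y\in A$, then
\[
m(A)\lp\min\Bigl\{\theta^{\ds},\ \theta^{\delta}\,\frac{\sup_A\phi}{\phi_0}\Bigr\}\,m(E_x).
\]
\item We have $m\{y:|x|_y\le\theta\}\lp\theta^{\ds}\,m\{y:|x|_y<1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Define $R$ by $e^R=\kappa^2/(9\theta)$. Then $e^R\ge\omega(y)/\kappa$ on $A$. Let $A'$ be the set of all $y$ such that
\[
d(\pi(y),\pi(A))\le1,\qquad|x|_{ya_R}\ge\tfrac13\kappa e^R|x|_y,\qquad\omega(ya_R)\le1/\kappa.
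\]
By \eqref{flow} and Lemma \ref{nondiv}, the pair $(A,A')$ satisfies the hypothesis of Lemma \ref{transport}. Hence $m(A)\le4m(A')=4m(A'a_R)$.

We now apply Lemma \ref{transport} to $(A'a_R,E_x)$ along contracting horocycles. Let $y\in A'$, $|r|\le1$ and $z=ya_Ru_r^-$. Then $\omega(z)\le3/\kappa$ and $|x|_z\le e^{R+2}\theta\le\kappa^2$. So $z\in E_x$ whenever $r\in\supp\mu^-_{ya_R}$.

To bound the diameter, lift $z\in E_x$ to $\tilde Y_0$, and suppose that $zu^-_{r_i}$ projects into $A'a_R$, with $|r_i|\le1$ for $i=1,2$. The points $q_i=\pi(zu^-_{r_i}a_{-R})$ satisfy
\[
d(q_i,\pi(z))\le R+1\quad\text{and}\quad|x|_{q_i}\ll\kappa^{-1}e^{-R}|x|_z.
\]
By \eqref{horo} and Lemma \ref{tripod}, $e^R|r_1-r_2|\le C/\kappa$. We may therefore take $\ell=Ce^{-R}/\kappa$, and then $\ell\le1$ and $\ell\lp\theta$.

It remains to estimate the ratio in Lemma \ref{transport} at $ya_R$, for $y\in A'$. By \eqref{shadow} it is $\lp\theta^{\ds}$. It also equals
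\[
e^{-\delta R}\,\frac{\mu_y^-[-C/\kappa,C/\kappa]}{\mu^-_{ya_R}[-1,1]}.
\]
Here the numerator is $\ll\kappa^{-2}\phi(y)\lp\sup_A\phi$, and the denominator is $\gp\phi_0$ by Lemmas \ref{basic} and \ref{phi0}. This proves (1).

(2) The claim is trivial if $\theta>\kappa^4$. Otherwise, repeat the proof of the first bound in (1), omitting every condition on $\omega$.
\end{proof}

\section{Isolation at the critical exponent}\label{s:main}

In this section we prove Theorem \ref{main}. Let $\mathcal W=\{w\in\mathcal W_Z:\ip{v,w}>0\}$, and for $w\in\mathcal W$ put
\[
x_w=w-\ip{v,w}v\in v^\perp.
\]
Since $Y\ne Z$, we have $x_w\ne0$. The vectors $w$ and $x_w$ have the same stabilizer in $\Delta$. If $y\in\tilde Y$ and $d(y,Z)$ is small, then by \S\ref{s:not},
\begin{equation}\label{near}
|x_w|_y\le Cd(y,Z)\quad\text{for some }w\in\mathcal W.
\end{equation}
For $p\in P_v$, we have $\sinh d(p,P_w)=|\ip{x_w,p}|\le|x_w|_p$. Thus $d(p,P_w)\le\kappa^2\le\frac12\inj p$ at every base point of $E_{x_w}$. Unfolding and Lemma \ref{sheets} give
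\begin{equation}\label{total}
\sum_{w\in\Delta\ba\mathcal W}m(E_{x_w})=\int_{\{\omega\le3/\kappa\}}\#\{w\in\mathcal W:|x_w|_z\le\kappa^2\}\,dm_Y(z)\lp\tau_Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $\theta=C\e$. As $\tau_Z\gg1$, we may assume that $\theta<\kappa^4$. By \eqref{near}, Proposition \ref{growth}(1) and \eqref{total},
\[
m_Y\{y:d(y,Z)\le\e,\ \omega(y)\le\kappa^4/\theta\}\lp\theta^{\ds}\tau_Z.
\]
By Proposition \ref{growth}(2) and the disjointness of the horoballs,
\[
m_Y\{\omega>\kappa^4/\theta\}\lp\theta^{\ds}\sum_{c\in\Delta\ba\mathcal C}m\{y:|c|_y<1\}\le\theta^{\ds}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $y\in\tilde Y$ lie over $X_\e$. We may assume that $\vY>0$, so that $y$ is within $\e$ of some $y'\in\tilde Y_0$. We claim that
\begin{equation}\label{pointwise}
d(y,Z)^\delta\gp\e\min\Bigl\{1,\frac{\phi(y)\phi_0}{\tau_Z}\Bigr\}.
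\end{equation}
This is clear unless $d(y,Z)\le\kappa^5\e$. In that case take $w$ as in \eqref{near}, and let $\Sigma$ be its stabilizer in $\Delta$. Let $p=\pi(y')$, and let $A$ be the image in $\Sigma\ba\tilde Y_0$ of the frames over $B(p,2)$.

The group $\Sigma$ is discrete, torsion-free and fixes $x_w\neq0$. Hence it is trivial, or generated by a hyperbolic or parabolic element $\sigma$. In the latter case
\[
\sinh\tfrac12d(p,\sigma^np)\ge|n|\sinh\tfrac12d(p,\sigma p)\gg|n|\e.
\]
So $B(p,2)$ projects to $\Sigma\ba P_v$ with multiplicity $\ll1/\e$, and $m(A)\gp\e\phi(y)^2$ by Lemma \ref{basic}.

On $A$ we have $|x_w|\ll d(y,Z)$, $\omega\ll1/\e$ and $\phi\ll\phi(y)$. Proposition \ref{growth}(1), with $\theta\asymp d(y,Z)$, and \eqref{total} give
\[
\e\phi(y)^2\lp d(y,Z)^\delta\,\frac{\phi(y)}{\phi_0}\,\tau_Z,
\]
which proves \eqref{pointwise}.

Apply \eqref{ballup} at $y$ and at a point where $\phi_0$ is attained. This gives $\vY\ll\e\min\{\phi(y),\phi_0\}^2$. Hence $\vY\ll\e\phi(y)\phi_0$ and $\vY\lp\e$. Since $\tau_Z\gg1$, the theorem follows from \eqref{pointwise}.
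\end{proof}

\section{Optimality in infinite volume}\label{s:sharp}

In this section we prove Theorem \ref{sharp}. We work in the upper half-space model. Diameters and derivatives on $\hat{\mathbb C}$ refer to the spherical metric.

\subsection*{The groups}
Take three disjoint closed discs
\[
D_1=\{|z|\ge R_1e^t\}\cup\{\infty\},\qquad D_2=\{|z|\le R_2\},\qquad D_3,
\]
where $D_3$ is centered on the positive real axis and $t\in[0,t_1]$ is a parameter. Let $r_i$ be the reflection in $\partial D_i$. The group $W=\ip{r_1,r_2,r_3}$ acts on the upper half-plane $\mathbb U\subset\mathbb C$, to which we give its hyperbolic metric $d_{\mathbb U}$. Let $\delta_t$ be its critical exponent. The even subgroup of $W$ uniformizes a pair of pants with arbitrary boundary lengths, so we may prescribe any value $\delta_0\in(0,1)$.

Let $z_0\in\mathbb U$ be the midpoint of the common perpendicular of $\partial D_2$ and $\partial D_3$. Let $D_0\subset\mathbb U$ be the disc of small hyperbolic radius $\rho$ about $z_0$, with reflection $r_0$. The even subgroup $\Gamma_t$ of $\ip{r_0,r_1,r_2,r_3}$ is a convex cocompact Schottky group.

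For a reduced word $\gamma=r_{j_1}\cdots r_{j_n}$, put $D_\gamma=r_{j_1}\cdots r_{j_{n-1}}D_{j_n}$. For $g\in W$, put $\|g\|_t=\exp d_{\mathbb U}(z_0,gz_0)$. The usual distortion estimates for Schottky groups hold uniformly in small $t$ and $\rho$. They give $\diam D_g\asymp\|g\|_t^{-1}$, and $|g'|\asymp\|g\|_t^{-1}$ on $D_0$. Since word length is comparable to $\log\|g\|_t$, we also have
\begin{equation}\label{cont}
\|g\|_t=\|g\|_{t'}^{1+O(|t-t'|)}.
\end{equation}
In particular $\delta_t$ is continuous. As $\delta_0<1$, we may take $t_1$ so small that $\sum_{g\in W}\sup_t\|g\|_t^{-1}<\infty$.

Let $\mathcal V$ be the set of reduced words beginning with $r_0$. On $D_1\cup D_2\cup D_3$ we have $|r_0'|\ll\rho^2$. Splitting each word at its letters $r_0$ and summing a geometric series, we get, for small $\rho$,
\begin{equation}\label{small}
\sum_{\gamma\in\mathcal V-\{r_0\}}\sup_t\diam D_\gamma\ll\rho^2.
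\end{equation}
Fix a real point $z_*$ outside the four discs, and put $z_\gamma(t)=\gamma z_*\in D_\gamma$. By the chain rule, each occurrence $\gamma=hr_1h'$ of $r_1$ contributes $O(\diam D_{hr_1})$ to the speed of $z_\gamma$. So for $\gamma\in\mathcal V$ this speed is $O(\rho^2)$, by \eqref{small}.

Let $\mathcal G$ be the set of reduced words in $W$ beginning with $r_3$, and let $\alpha\subset\mathbb U$ be the imaginary axis.

\begin{lem}[Transversality]\label{transv}
Let $\rho$ be small. If $g\in\mathcal G$ contains the letter $r_1$ and $\gamma\in\mathcal V$, then $\frac d{dt}\,d_{\mathbb U}(gz_\gamma,\alpha)\gg1$, uniformly in $g$, $\gamma$ and $t$.
\end{lem}

\begin{proof}
The motion of $z_\gamma$ contributes $O(\rho^2)$. Let $\sigma$ be the unit speed geodesic which leaves $\alpha$ perpendicularly and passes through $gz_\gamma$. Let $\Xi$ be the Killing field generating the dilations of $\mathbb U$. Since $r_1(z)=R_1^2e^{2t}/\bar z$, an occurrence $g=hr_1h'$ contributes twice the inner product of $\Xi$ with the tangent vector of $h^{-1}\sigma$.

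This inner product is constant along $h^{-1}\sigma$. It equals $(b+a)/(b-a)$, where $a$ and $b$ are the initial and final endpoints of $h^{-1}\sigma$. As $\sigma$ enters $D_h$ and then $D_{hr_1}$, we have $a\in D_2\cup D_3$ and $b\in D_1$. So the inner product is at least $(|b|-|a|)/(|b|+|a|)$, which is bounded below independently of $\rho$.
\end{proof}

\subsection*{The planes}
Let $g_N=r_3r_2r_3\cdots$ be the alternating word of length $N$. These are exactly the words of $\mathcal G$ without the letter $r_1$. Let $L_N\subset\mathbb C$ be the line through $0$ and the Euclidean center of $g_ND_0$. It does not depend on $t$, and its angle $\theta_N>0$ with the real axis tends to $0$. The ray $L_N\cap\mathbb U$ is at constant distance from $\alpha$.

The points $g_nz_0$, $n\ge0$, are equally spaced along a geodesic moving away from $\alpha$. By convexity, their distances from $\alpha$ increase by steps that are bounded below. So for small $\rho$, the line $L_N$ misses $g_nD_0$ for all $n\ne N$.

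Let $n_N(t)$ be the number of nonempty reduced words $\gamma$ which do not begin with $r_1$, $r_2$ or $g_Nr_0$, and for which $D_\gamma$ meets $L_N$.

\begin{lem}\label{fatou}
For almost every $t$ and every $s>\delta_t$, we have $\liminf_N\theta_N^s\,n_N(t)=0$.
\end{lem}

\begin{proof}
A word counted by $n_N(t)$ is either some $g\in\mathcal G$, or of the form $g\gamma$ with $\gamma\in\mathcal V$ and with $g\in\mathcal G$ containing $r_1$. In both cases $L_N$ meets the disc $D_g\subset D_3$, which is centered on the real axis. This forces $\theta_N\ll\|g\|_t^{-1}$.

The hyperbolic diameter of $D_{g\gamma}=gD_\gamma$ is $\ll\diam D_\gamma$. By Lemma \ref{transv}, the set of $t$ for which $D_{g\gamma}$ meets $L_N$ has measure $\ll\sup_t\diam D_\gamma$. By \eqref{small}, for every interval $I\subset[0,t_1]$,
\[
\int_I\theta_N^s\,n_N(t)\,dt\ll_s\sum_{g\in\mathcal G}\sup_{t\in I}\|g\|_t^{-s}.
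\]
Whenever the right side is finite, Fatou's lemma gives $\liminf_N\theta_N^sn_N(t)<\infty$ for almost every $t\in I$. By \eqref{cont}, the right side is finite if $s>\delta_t$ and $I$ is a small neighborhood of $t$. Using countably many pairs $(s,I)$, and then increasing $s$ slightly, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $t$ as in Lemma \ref{fatou}; we may take $\delta_t$ as close to $\delta_0$ as we like. Let $\Gamma=\Gamma_t$. The region $F\subset\bH^3$ outside the four hemispheres is a fundamental domain for the reflection group, and the tile $\gamma F$ lies in the half-space over $D_\gamma$. The plane over the real line meets only the tiles $gF$ with $g\in W$. It therefore defines a closed orbit $Y$, with $\delta(Y)=\delta_t$ and with $\supp m_Y$ compact.

The plane $P_N$ over $L_N$ is preserved by $r_1$, $r_2$ and $g_Nr_0g_N^{-1}$. These are reflections in three disjoint circles, so the corresponding orbit $Z_N$ is non-elementary. The group they generate moves every tile to a tile $\gamma F$ such that $\gamma$ does not begin with $r_1$, $r_2$ or $g_Nr_0$. Hence at most $n_N(t)+1$ translates of $P_N$ meet $F$.

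If $n_N(t)<\infty$, it follows that $Z_N$ is closed. Moreover $\tau_{Z_N}\ll n_N(t)+1$, since the tight area is measured in a fixed compact part of $M$. The normal vector of $P_N$ differs from $v\in\mathcal W_Y$ by a nonzero vector of size $O(\theta_N)$. So $\supp m_Y\subset B(Z_N,C\theta_N)$, and $Z_N\ne Y$ for large $N$ because $\mathcal W_Y$ is discrete. Lemma \ref{fatou} now finishes the proof.
\end{proof}

\section{Volumes of arithmetic orbits}\label{s:vol}

In this section and the next, $\Gamma$ is a lattice and $X$ has infinitely many closed $H$-orbits. By \cite{MM} and \cite{BFMS}, $\Gamma$ is arithmetic. Since it contains a non-elementary Fuchsian group, it is commensurable with the integral orthogonal group of a form
\[
Q=c_1x_1^2+\dots+c_4x_4^2
\]
over a totally real field $k\subset\R$ \cite[\S10.2]{MR}. Here the $c_i$ lie in the ring of integers $\cO$, the form $Q$ has signature $(3,1)$, and its other conjugates are positive definite. We identify $(\R^4,Q)$ with $\R^{3,1}$. Put $c=c_1c_2c_3c_4<0$, and let $\chi$ be the quadratic character of $k(\sqrt c)/k$. We write $\N$ for the norm.

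Let $\mathbf G=\mathrm{Spin}(Q)$, and let $K=\prod K_\fp<\mathbf G(\A_f)$ be the stabilizer of $\prod\cO_\fp^4$. Let $\Gamma_0$ be the image of $\mathbf G(k)\cap K$ in $G$. In a finite cover of $X$, each closed orbit lifts to boundedly many closed orbits of comparable volume. We may therefore assume that $\Gamma<\Gamma_0$. For strong approximation and Tamagawa numbers we refer to \cite{PR} and \cite{W}.

By the Borel density theorem, the normal line of a closed orbit is defined over $k$. Conversely, the integral points on a level set of $Q$ are discrete in $\R^{3,1}$. So the closed orbits are exactly the orbits $Y_\va$ with normal vector $\va/\sqrt{Q(\va)}$, where $\va\in\cO^4$ and $Q(\va)>0$.

Fix a nonzero ideal $\mathfrak c$, and call such a vector $\va$ \emph{reduced} if the ideal generated by its coordinates divides $\mathfrak c$. Since the class group is finite, we can choose $\mathfrak c$ so that every closed orbit has a reduced vector. We are free to replace $\mathfrak c$ by a fixed multiple. Put $D(\va)=\N Q(\va)$.

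The following formula is of classical type; see \cite{J} for exact versions in the Bianchi case.

\begin{prop}\label{volume}
For reduced $\va$,
\[
\Vol Y_\va\asymp D(\va)\prod_{\fp\mid Q(\va)}\Bigl(1+\frac{\chi(\fp)}{\N\fp}\Bigr).
\]
The reduced vectors with a given value of $Q$ form $O(1)$ orbits under $\Gamma$.
\end{prop}

\begin{proof}
Let $n=Q(\va)$. The stabilizer $\mathbf H=\mathrm{Spin}(\va^\perp)$ has Tamagawa number $1$ and satisfies strong approximation. Give it the quotient of a fixed gauge form on $\mathbf G$ by the form $dx/dQ$ on the quadric $\{Q=n\}$.

At a real place $\sigma$, rescaling the quadric to $\{Q=1\}$ shows that $dx/dQ$ is $\sigma(n)$ times a fixed form. So the covolume of $\mathbf H(k)\cap K$ in $\mathbf H(k\otimes\R)$ is $\asymp\Vol Y_\va/D(\va)$. By the two properties of $\mathbf H$, this covolume is a constant multiple of $\vol(\mathbf H(\A_f)\cap K)^{-1}$. Therefore
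\[
\Vol Y_\va\asymp D(\va)\prod_\fp\sigma_\fp,
\]
where $\sigma_\fp$ is the measure of $K_\fp\va$ with respect to $dx/dQ$.

Let $\fp\nmid2c\mathfrak c$ and $q=\N\fp$. Modulo $\fp$, the spin group is transitive on the nonzero vectors of any given norm. By Hensel's lemma, $K_\fp$ is transitive on the primitive vectors of norm $n$. Counting points modulo $\fp$ gives
\[
\sigma_\fp=1-\chi(\fp)q^{-2}\ \text{ if }\fp\nmid n,\qquad\sigma_\fp=(1+\chi(\fp)q^{-1})(1-\chi(\fp)q^{-2})\ \text{ if }\fp\mid n.
\]
At each of the finitely many other primes, the reduced vectors lie in a compact set avoiding $0$. On this set $Q$ is a submersion, and the Lie algebra spans the tangent spaces of its level sets. So there is a fixed $j$ such that $K_\fp\va$ contains every vector of norm $n$ congruent to $\va$ modulo $\fp^j$. Hence $\sigma_\fp\asymp1$. This proves the formula, and shows that the reduced vectors of norm $n$ lie in $O(1)$ orbits of $K$.

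Suppose finally that $\va'=u\va$ is rational, with $u\in K$. By Witt's theorem, $\va'=g\va$ for some $g\in\SO(Q)(k)$. The spinor norms of $\SO(\va^\perp)(k)$ include all elements of $k^\times$ which are positive at the definite places \cite[101:8]{OM}. So we may take $g\in\mathbf G(k)$. Then $g^{-1}u\in\mathbf H(\A_f)=\mathbf H(k)(\mathbf H(\A_f)\cap K)$. Thus $gh\in K$ for some $h\in\mathbf H(k)$, and $\va'\in\Gamma_0\va$.
\end{proof}

For an ideal $\mathfrak n$, put $h(\mathfrak n)=\prod_{\fp\mid\mathfrak n}(1-\N\fp^{-1})^{-1}\ll_\eta(\N\mathfrak n)^\eta$. By Proposition \ref{volume},
\begin{equation}\label{volD}
D(\va)/h(Q(\va))\ll\Vol Y_\va\ll D(\va)\,h(Q(\va)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{count}]
We have $h(\mathfrak n)^2=\sum_{\mathfrak d\mid\mathfrak n}f(\mathfrak d)$, where $f\ge0$ is multiplicative, supported on squarefree ideals, and $f(\fp)\ll\N\fp^{-1}$. Hence
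\begin{equation}\label{moment}
\sum_{\N\mathfrak n\le T}h(\mathfrak n)^2\ll T.
\end{equation}
There are finitely many units modulo squares. So by Proposition \ref{volume}, each ideal $\mathfrak n=(Q(\va))$ accounts for $O(1)$ closed orbits. If $\Vol Y_\va\le T$ and $2^jT<\N\mathfrak n\le2^{j+1}T$, then $h(\mathfrak n)\gg2^j$. By \eqref{moment} there are $O(2^{-j}T)$ such ideals. Summing over $j\ge0$ and adding the ideals of norm at most $T$, we get $\mathcal N(T)\ll T$.

Now let $n$ be totally positive, with $n\equiv c_1$ modulo $(2c)^3$. Then $n$ is primitively represented by $Q$ over every $\cO_\fp$: at primes dividing $2c$, this is because $n/c_1$ is the square of a unit. By the Hasse--Minkowski theorem and strong approximation for $\mathbf G$, it is primitively represented over $\cO$. These $n$ generate $\gg T$ distinct ideals of norm at most $T$. By \eqref{moment}, half of them have $h\ll1$. The lower bound follows from \eqref{volD}.
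\end{proof}

\section{Number of pairs of nearby sheets}\label{s:pairs}

In this section we assume in addition that $X$ is compact, so that $Q$ is anisotropic over $k$. Linearly independent vectors $\va,\vb\in\cO^4$ then have a nondegenerate Gram matrix $S$. Their common stabilizer in $G$ is a circle if the two planes are disjoint, and a group of translations if the planes cross. Let $\ell(\va,\vb)$ be its volume modulo $\Gamma$. This is $2\pi$ in the first case, and the length of a closed geodesic in the second.

Let $\alpha_\fp(S)$ be the density at $S$ of the push-forward of Haar measure under the Gram map $\cO_\fp^4\times\cO_\fp^4\to\Sym_2(\cO_\fp)$.

\begin{lem}\label{local}
We have $\alpha_\fp(S)\ll1+\operatorname{ord}_\fp\det S$, uniformly in $\fp$ and $S$.
\end{lem}

\begin{proof}
Put $q=\N\fp$ and $r=1+\operatorname{ord}_\fp(4\det S)$. If $S'\equiv S$ modulo $\fp^r$, the binomial series for $g=(S^{-1}S')^{1/2}$ converges in $\mathrm{GL}_2(\cO_\fp)$, and $S'=g^TSg$. So the density is constant on this congruence class.

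Let $\psi$ be an additive character of $k_\fp$ with conductor $\cO_\fp$. Detecting the congruence class by characters gives
\[
\alpha_\fp(S)\le\sum_\beta\prod_{i=1}^4\Bigl|\int_{\cO_\fp^2}\psi(c_i\beta(z))\,dz\Bigr|,
\]
where $\beta$ runs over the binary quadratic forms with coefficients in $\fp^{-r}/\cO_\fp$. Let $B_\beta$ be the Hessian matrix of $\beta$. By differencing, the square of each absolute value is at most $\vol\{z\in\cO_\fp^2:cB_\beta z\in\cO_\fp^2\}$. The map $\beta\mapsto cB_\beta\in\Sym_2(\fp^{-r}/\cO_\fp)$ has fibers of bounded size. Hence, with $B$ running over this last group,
\[
\alpha_\fp(S)\ll\sum_B\vol\{z\in\cO_\fp^2:Bz\in\cO_\fp^2\}^2=\int_{M_2(\cO_\fp)}\#\{B:Bg\in M_2(\cO_\fp)\}\,dg.
\]
The matrices $g$ with elementary divisors $\fp^i,\fp^j$, where $i\le j$, have measure $\ll q^{-3i-j}$. For them the integrand is at most $q^{2i+\min(j,r)}$. So the integral is $\ll\sum_{i\le j}q^{-i}q^{\min(j,r)-j}\ll r$.
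\end{proof}

\begin{lem}\label{siegel}
Summing over the $\Gamma$-orbits of integral pairs with Gram matrix $S$, we have
\[
\sum\ell(\va,\vb)\ll_\eta|\N\det S|^{1/2+\eta}.
\]
\end{lem}

\begin{proof}
We use Siegel's mass formula in its adelic form. By Witt's theorem, the rational pairs with Gram matrix $S$ form one orbit of $\SO(Q)(k)$. The stabilizer is the norm one torus of the quadratic extension $k(\sqrt{-c\det S})$. Let $\chi_S$ be the character of this extension. With the convergence factors of $L(1,\chi_S)$, the torus has Tamagawa number $2$.

Take a nonnegative test function on the adelic pairs whose finite part is the indicator of the integral pairs. Sum its translates over the rational pairs, integrate over $\SO(Q)(k)\ba\SO(Q)(\A)$, and unfold. Keeping only the contribution of the class of the lattice $\cO^4$, we obtain
\[
\sum\ell(\va,\vb)\ll|\N\det S|^{1/2}\,L(1,\chi_S)\prod_\fp\alpha_\fp(S)\Bigl(1-\frac{\chi_S(\fp)}{\N\fp}\Bigr).
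\]
The first factor comes from the real places. Indeed, a change of basis $g\in\mathrm{GL}_2(\R)$ multiplies the measure on pairs by $|\det g|^4$, and the measure on Gram matrices by $|\det g|^3$.

For $\fp\nmid2c\det S$, counting points modulo $\fp$ shows that the Euler factor is $(1-\N\fp^{-2})(1-\chi(\fp)\N\fp^{-2})$. By Lemma \ref{local} and the divisor bound, the other factors have product $\ll_\eta|\N\det S|^\eta$. The standard conductor bound gives the same estimate for $L(1,\chi_S)$.
\end{proof}

\begin{prop}\label{pairs}
Let $Y=Y_\va$ and $Z=Y_\vb$ be distinct, with $\va,\vb$ reduced, and put $\mathcal D=D(\va)D(\vb)$. For small $\e$,
\[
\Vol Y\cdot m_Y(B(Z,\e))\ll_\eta\mathcal D^\eta\bigl(\e\,\mathcal D^{1/2}+\e^3\mathcal D\bigr).
\]
\end{prop}

\begin{proof}
Put $n=Q(\va)$, $n'=Q(\vb)$ and $v=\va/\sqrt n$. We use the notation of \S\ref{s:main}. For $\vb'\in\Gamma\vb$ with $w=\vb'/\sqrt{n'}\in\mathcal W$, put
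\[
t=\ip{\va,\vb'}\in\cO,\qquad\theta^2=|\ip{x_w,x_w}|=\frac{|nn'-t^2|}{nn'}>0.
\]
For $p\in P_v$ we have $|x_w|_p^2=\theta^2\cosh2r$. Here $r$ is the distance from $p$ to $P_v\cap P_w$ if the planes cross, and to the foot of their common perpendicular otherwise. So the region $\{|x_w|_p\le C\e\}$ is empty unless $\theta\ll\e$. Modulo the stabilizer of $w$, it has area $\ll\ell(\va,\vb')\,\e/\theta$. By \eqref{near},
\[
\Vol Y\cdot m_Y(B(Z,\e))\ll\e\sum_{w\in\Delta\ba\mathcal W,\ \theta\ll\e}\frac{\ell(\va,\vb')}\theta.
\]
Distinct terms correspond to distinct $\Gamma$-orbits of pairs.

For these terms $|t-\sqrt{nn'}|\ll\e^2\sqrt{nn'}$. At the other real places, $|\sigma(t)|\le\sqrt{\sigma(nn')}$ by the Cauchy--Schwarz inequality. So $t$ lies in a box of volume $\ll\e^2\mathcal D^{1/2}$ in $k\otimes\R$. A box of volume less than $1$ contains at most one element of $\cO$. Hence there are $O(1+\e^2\mathcal D^{1/2})$ values of $t$.

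Each value of $t$ determines $S$ and $\theta$, and $|\N\det S|\le\theta^2\mathcal D$. By Lemma \ref{siegel}, it contributes $\ll_\eta\mathcal D^{1/2+\eta}$ to the sum.
\end{proof}

\section{The optimal exponent in finite volume}\label{s:lattice}

In this section we prove Theorem \ref{lattice}. For a lattice we have $\pY=\ds=1$, $\tau_Z\asymp\Vol Z$ and $\phi^2\asymp1/\Vol Y$. So Theorem \ref{main}(2) gives \eqref{meas} for $s=1$, and \eqref{pointwise} gives $d(Y\cap X_\e,Z)\gg\e/(\Vol Y\Vol Z)$.

If there are only finitely many closed orbits, this proves (1). The compact case of (2) is then trivial, since distinct compact orbits are a positive distance apart. We may therefore assume that we are in the setting of \S\ref{s:vol}. Write $Y=Y_\va$, $Z=Y_\vb$ and $\mathcal D=D(\va)D(\vb)$, with $\va,\vb$ reduced.

\begin{proof}[Proof of (1)]
Let $y\in Y\cap X_\e$; we may assume that $d(y,Z)$ is small. Lift $y$ to a frame whose base point $p$ satisfies $e^{d(o,p)}\ll1/\e$. Replace $\va$ and $\vb$ by $\Gamma$-translates, so that their unit vectors $v$ and $w$ are the last vector of this frame and a vector with $|w-v|_p\ll d(y,Z)$.

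Changing the base point from $p$ to $o$ multiplies norms on $\bigwedge^2\R^{3,1}$ by at most $e^{d(o,p)}$. So the coordinates of $v\wedge w$ are $\ll d(y,Z)/\e$. At the other real places, the unit vectors in the directions of the conjugates of $\va$ and $\vb$ are bounded. Some coordinate of $\va\wedge\vb$ is a nonzero element of $\cO$, and taking its norm gives
\begin{equation}\label{liouville}
d(y,Z)\gg\e\,\mathcal D^{-1/2}.
\end{equation}
Now apply \eqref{volD}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $X$ be compact, with Haar probability measure $m_X$. We use \cite[Thm.~1.1]{LMW}, which provides constants $A,\kappa_1>0$ and a Sobolev norm $\mathcal S$ with the following property. For $x\in X$, large $R$ and $T\ge R^A$, either
\[
\Bigl|\int_0^1f(xu_ra_{\log T})\,dr-m_X(f)\Bigr|\le\mathcal S(f)R^{-\kappa_1}\quad\text{for all }f\in C^\infty(X),
\]
or $x$ is within $R^A(\log T)^A/T$ of a closed orbit of volume at most $R$.

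Take $R=\frac12\Vol Y$. There are finitely many orbits of volume at most $R$, so the second alternative fails on all of $Y$ when $T$ is large. Integrating the first over $Y$, we get
\[
|m_Y(f)-m_X(f)|\ll\mathcal S(f)(\Vol Y)^{-\kappa_1}.
\]
Choose $0\le f\le1$ equal to $1$ on $B(Z,\e)$ and supported in $B(Z,3\e)$, with $\mathcal S(f)\ll\e^{-\star}$. Since $m_X(B(Z,3\e))\ll\e^3\Vol Z$, there is a constant $A'$ such that
\[
m_Y(B(Z,\e))\ll\e^3\Vol Z\quad\text{whenever }\Vol Y\ge\e^{-A'}.
\]
The same bound is trivial if $\Vol Z\ge\e^{-3}$.

In the remaining case $\mathcal D\ll\e^{-\star}$. The factors $\mathcal D^\eta$ in Proposition \ref{pairs} and \eqref{volD} are then arbitrarily small powers of $1/\e$, and \eqref{refined} follows. If $Y$ meets $B(Z,\e)$, then $\e\mathcal D^{1/2}\gg1$ by \eqref{liouville}, applied with the injectivity radius of $M$ in place of $\e$. Hence $\e\mathcal D^{1/2}\ll\e^2\mathcal D$, and Proposition \ref{pairs} gives \eqref{meas} for every $s<2$.
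\end{proof}

\begin{proof}[Proof of (3)]
Fix a closed orbit $Z=Y_\va$, and a vector $\ve\in\cO^4\cap\va^\perp$ with $Q(\ve)<0$. Put $n=Q(\va)$ and $n'=Q(\ve)$. We shall take
\[
Y=Y_\vb,\qquad\vb=\lambda\va+\ve,\qquad Q(\vb)=n\lambda^2+n',
\]
where $\lambda\in\cO$ is large and positive, and its other conjugates lie in $[-1,1]$. Since $\va\wedge\vb=\va\wedge\ve$, all these vectors are reduced for a suitable $\mathfrak c$. We have $D(\vb)\asymp\lambda^2$, so $Y\ne Z$ for large $\lambda$.

The unit vectors of $\va$ and $\vb$ differ by $O(1/\lambda)$. Thus a ball of fixed radius in $Y$, lying in a fixed compact subset of $X$, is within $CD(\vb)^{-1/2}$ of $Z$. Consequently, either of \eqref{dist} and \eqref{meas} with $s\ge2$ would imply $\Vol Y\gg D(\vb)$. We choose $\lambda$ so that this fails.

Let $\mathcal P$ be the set of primes $\fp\nmid2cnn'$ such that $\chi(\fp)=-1$ and $-nn'$ is a square modulo $\fp$. The real field $k(\sqrt{-nn'})$ does not contain $\sqrt c$. So $\sum_{\fp\in\mathcal P}\N\fp^{-1}=\infty$, by Chebotarev's theorem. Given a large number $x$, we require that for all primes of norm at most $x$,
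\[
n\lambda^2+n'\equiv0\bmod\fp\ \text{ if }\fp\in\mathcal P,\qquad\lambda\equiv0\bmod\fp\ \text{ if }\fp\notin\mathcal P.
\]
These conditions hold on a residue class modulo an ideal $\mathfrak m$ of norm $e^{O(x)}$.

Every box in $k\otimes\R$ of volume at least $C\,\N\mathfrak m$ meets this class. Indeed, Minkowski's theorem gives $0\ne\mu\in\mathfrak m$ whose conjugates are small compared to the sides of the box, so the box contains a fundamental domain for $\mu\cO$. We may therefore take $\lambda\asymp\N\mathfrak m$.

Then $Q(\vb)$ has $O(x)$ prime factors. Those of norm greater than $x$ contribute $O(1)$ to the product in Proposition \ref{volume}. The others either lie in $\mathcal P$ or divide $n'$. Hence
\[
\frac{\Vol Y}{D(\vb)}\ll\prod_{\fp\in\mathcal P,\ \N\fp\le x}\Bigl(1-\frac1{\N\fp}\Bigr)\longrightarrow0\qquad(x\to\infty),
\]
as required.

Finally, suppose that $X$ is not compact. Then $Q$ has a nonzero null vector $\ve\in\cO^4$. Choose $\va\in\cO^4\cap\ve^\perp$ with $Q(\va)>0$, and put $Y=Y_\va$ and $Z=Y_{j\va+\ve}$. For a large fixed integer $j$, these orbits are distinct by Proposition \ref{volume}. Their unit normals differ by a multiple of $\ve$, so the frames of $Y$ over $\{p:|\ve|_p\le\e\}$ are within $O(\e)$ of $Z$. As $\ve$ is rational, this region is a cusp neighborhood in $S_Y$, of area $\asymp\e$. So $m_Y(B(Z,\e))\gg_{Y,Z}\e$, and \eqref{meas} fails for $s>1$.
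\end{proof}

\end{document}
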